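# Exact distortion exponents for analog transmission over the Gaussian channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fixed number of real parameters is modulated onto a signal and sent through white Gaussian noise. We ask how fast a given moment of the estimation error can decay with the transmission time. With unlimited bandwidth, we determine the exponent for every moment and every dimension. With limited bandwidth, we determine it in closed form below a critical signal-to-noise ratio, and show that quantization followed by channel coding is strictly suboptimal there. The converses bound the rate at which a Zakai–Ziv information functional decreases as noise is added.

## 1. Problem and results

Fix an integer $k\ge1$ and reals $\rho,P>0$. Let $U$ be uniform on $[0,1)^k$. For an integer $T$, a modulator is a measurable map $x:[0,1)^k\to\mathbb R^n$ with $\mathbb E|x(U)|^2\le PT$. The receiver observes $Y=x(U)+Z$, where $Z$ is standard Gaussian, and outputs $\hat U$. The *distortion exponent* is
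$$\lim_{T\to\infty}-\frac1T\log\ \inf_{x,\hat U}\ \mathbb E|\hat U-U|^\rho .$$
We write $E_\infty$ when $n$ is unrestricted (signals in $\ell^2$ are allowed), and $E_{\rm bl}$ in the band-limited case $n=T$. Upper bounds refer to the upper limit and lower bounds to the lower limit. Logarithms are natural, and throughout
$$\alpha=\rho/k,\qquad a=\sqrt\alpha .$$

### Previous work

This is the waveform communication problem of Shannon and Kotel'nikov. Ordinary data processing is not tight for it, because the source block is short. Sharper bounds for short blocks motivated the generalized data processing theorems of Ziv and Zakai [2, 3], which Merhav [1] unified with the H-theorem and extended.

Quantization followed by channel coding ("separation") achieves
$$E_{\rm sep}=\sup_R\min\{\alpha R,\ E_{\rm ch}(R)\},$$
where $E_{\rm ch}$ is the reliability function of the channel.

With unlimited bandwidth the capacity is $C=P/2$. For scalar mean-square error, Zakai and Ziv [3] proved $E_\infty\le C$ and Cohn [4] proved $E_\infty\le C/2.89$. Burnashev [5, 6] found the exact value $C\alpha/(2+2\alpha)$ for $k=1$ and $\alpha\ge2$.

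For $\alpha<2$, Burnashev's bounds are the best I know of (see [8, §II]), and they leave a gap. For example, they give $E_\infty/C\in[1/4,\,0.281]$ at $\alpha=1$ and $E_\infty/C\in[1/9,\,1/5]$ at $\alpha=1/4$. Merhav [7] gave bounds for discrete channels and vector parameters that meet in the limits $\alpha\to0$ and $\alpha\to\infty$.

For the band-limited channel, Weinberger and Merhav [8] gave upper and lower bounds that do not meet. They suggested that superposition coding might beat separation, but could not show it. On the binary symmetric channel, Chung, Sadler, Zheng and Hero [9] obtained a gain from two layers at a fixed quantization rate.

### New results

**Theorem 1 (unlimited bandwidth).** For every $k$ and $\rho$,
$$E_\infty=\frac P2\cdot\begin{cases}\dfrac{\alpha}{(1+\sqrt\alpha)^2},&\alpha\le1,\\[3mm] \dfrac{\alpha}{2(1+\alpha)},&\alpha\ge1.\end{cases}$$

Thus separation is exponent-optimal for every moment and dimension. In particular, for $k\ge2$ samples sent with energy $\mathcal E$, the least mean-square error is
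$$\exp\Big\{-\Big(\frac{2}{(\sqrt k+\sqrt2)^2}+o(1)\Big)\frac{\mathcal E}{N_0}\Big\}.$$

For $\alpha\le1$ and $w\ge1$, define
$$R_*(w)=\int_1^w\frac{(z^2+1)\,dz}{z(z^2+2az+1)},\qquad P_*(w)=w^2-1+2\log w-2(1-\alpha)R_*(w).$$
Then $R_*\le\log w$, $P_*\ge w^2-1$, and
$$P_*'=2(w+a)^2R_*',\qquad \chi:=\frac2{w+a}-2R_*'=\frac{2a(w^2-1)}{w(w+a)(w^2+2aw+1)}\ge0. \tag{1}$$

**Theorem 2 (limited bandwidth).** Let $\alpha\le1$, and let $w>1$ be the solution of $P_*(w)=P$. Then $E_{\rm bl}\le\alpha R_*(w)$. If $aw\le1$, which holds whenever $\alpha(1+P)\le1$, then
$$E_{\rm bl}=\alpha R_*(w)>E_{\rm sep}.$$

At every signal-to-noise ratio $P$, this settles the mean-square problem in all dimensions $k\ge2(1+P)$. The gain over separation can be small: it is below $0.1\%$ at $\alpha=1/4$, $w=2$. At high signal-to-noise ratio the difference is unbounded, even for scalar mean-square error.

**Theorem 3.** For every $\alpha>0$, as $P\to\infty$ on the band-limited channel,
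$$E_{\rm bl}=\tfrac\alpha2\log P+O(1),\qquad E_{\rm sep}\le\tfrac\alpha2(\log P-\log\log P)+O(1).$$

The exact value of $E_{\rm bl}$ outside the range of Theorem 2 is not determined here.

### Method

Let $\varphi$ be the standard Gaussian density. For a code $\{x_u\}$, the integral $\int\max_u\varphi(y-tx_u)\,dy$ is a Zakai–Ziv functional in the homogeneous form of [1]. Data processing says that it decreases as the amplitude $t$ decreases. We bound how fast it can decrease.

Wherever it decreases at the exponential scale, some digit of the parameter is ambiguous (Section 3). Rescaling an innovation process converts the ambiguous observation into an imitation of the true channel output (Section 4). The imitation causes a large error, so its relative entropy cost must be large. This gives a differential inequality, which we solve in Sections 5 and 6. Section 7 constructs the codes.

The rescaling was suggested by Chen's stochastic control proof of Gaussian convexity [11]. We also adapt the single-crossing inequality of [12], the two-stage argument of [13], and the "empirical information minus rate" decoder of [16].

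## 2. Reduction to a finite code

Suppose that the exponent exceeds $\alpha R$ for some $R>0$. Then, for some $\eta>0$ and along a sequence of $T$, there are systems with risk at most $e^{-T(\alpha R+2\eta)}$. Sections 2–6 bound $R$ from above. We pass to subsequences freely.

Fix an integer $L>\alpha R/\eta$. Put $b=\lfloor e^{TR/(kL)}\rfloor$ and $r_j=jR/L$. For $0\le j\le L$, a *level-$j$ cell* is a cube of side $b^{j-L}$ in the $b$-adic partition of $[0,1)^k$.

By Markov's inequality, there is a set of $u$ of measure at least $1/(2PT+2)$ on which $|x(u)|^2\le PT+1$ and the conditional risk is at most $2PT+2$ times the average risk. Choose one such point in every level-0 cell that contains one. Call the resulting set $\mathcal U$ and write $x_u=x(u)$. Then $|\mathcal U|=e^{TR+o(T)}$, and each level-$j$ cell contains at most $e^{Tr_j}$ of its points.

We may project onto the span of these signals if we allow randomized estimators. So we can assume that $n$ is finite.

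A *$j$-error* is the event $|\hat U-u|\ge b^{j-1-L}$. Markov's inequality and the choice of $L$ give, for large $T$,
$$\Pr(j\text{-error}\mid u)\le e^{-T(\alpha r_j+\eta)}\qquad(u\in\mathcal U,\ 1\le j\le L). \tag{2}$$
Any given estimate avoids a $j$-error for points of at most $3^k$ cells of level $j-1$.

From now on $U$ takes values in $\mathcal U$ and $X=x_U$. Let $\mathbb P_t$ be the law under which $U$ is uniform and $Y=tX+Z$. For $0\le t\le1$ put
$$f(y)=\max_{u\in\mathcal U}\varphi(y-tx_u),\qquad S_T(t)=-\frac1T\log\frac{\int f}{|\mathcal U|}\in[0,R].$$
The best probability of guessing $U$ under $\mathbb P_t$ is $e^{-TS_T(t)}$.

Suppose that under a law $Q$, with probability at least $1-\epsilon$, the point $U$ lies in a list of size $K$ determined by $Y$. Under $\mathbb P_t$ this event has probability at most $Ke^{-TS_T(t)}$. Data processing gives
$$D(Q\|\mathbb P_t)\ge(1-\epsilon)\big(TS_T(t)-\log K\big)-\log2, \tag{3}$$
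and the term $\log2$ can be dropped if $\epsilon=0$. We also have
$$D(Q\|\mathbb P_{t'})=D(Q\|\mathbb P_t)-(t'-t)\,\mathbb E_Q\langle X,Y-tX\rangle+\tfrac12(t'-t)^2\,\mathbb E_Q|X|^2. \tag{4}$$
This is nonnegative for all real $t'$. Hence $\mathbb E_Q\langle X,Y-tX\rangle=O(T)$ whenever $D(Q\|\mathbb P_t)=O(T)$.

Let $Q^\circ$ be the law under which $Y$ has density $\nu=f/\int f$ and $U$ is the maximizer in $f(Y)$. Ties are always broken by a fixed order. Then $D(Q^\circ\|\mathbb P_t)=TS_T(t)$. Applying (3) and (4) to $Q^\circ$ shows that the functions $S_T$ are uniformly Lipschitz. We may therefore assume that $S_T\to S$ uniformly on $[0,1]$.

The limit $S$ is Lipschitz, and it is nonincreasing by data processing. Moreover,
$$S(0)=R,\qquad S(1)=0.$$
The second equality follows from (2) with $j=1$. Call $t\in(0,1)$ *regular* if $S$ is differentiable at $t$, and then write
$$s=s(t)=-tS'(t)\ge0 .$$

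## 3. Finding an ambiguous digit

Fix $t$. A sequence of laws $Q$ of $(U,Y)$ is *extremal at level $j$* if it has the following properties, where $A$ is the level-$j$ cell containing $U$.

- **(E1)** $D(Q\|\mathbb P_t)\le TS(t)+o(T)$.
- **(E2)** With probability $1-o(1)$, $U$ lies in a list of size $e^{o(T)}$ determined by $Y$.
- **(E3)** Given $A$, the vector $Y$ has a positive, locally Lipschitz density $q_A$. The function $q_A/\varphi$ and its gradient grow at most exponentially, and
$$\nabla\log q_A(Y)=-Y+t\,\mathbb E[X\mid A,Y]+\xi,\qquad \mathbb E|\xi|^2=o(T).$$

The law $Q^\circ$ is extremal at level $L$, with $\xi=0$.

**Lemma 4.** Along a subsequence, there is an extremal sequence at some level $j\in\{0,\dots,L\}$ with the following property. If $j\ge1$, then given $(A,Y)$ the point $U$ is uniform on $T$ candidates lying in distinct cells of level $j-1$.

*Proof.* **Choice of level.** For a cell $A$ meeting $\mathcal U$, let $f_A(y)=\max_{u\in A\cap\mathcal U}\varphi(y-tx_u)$. Define its *gap* at $y$ to be $T^{-1}\log(f(y)/f_A(y))$. The gap is $O(T^{-1/2})$-Lipschitz in $y$, uniformly in $A$.

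Let $E_j(\gamma)$ be the set of $y$ at which more than $T^{L-j}$ level-$j$ cells have gap at most $\gamma$. Let $j$ be the least level for which there is $\gamma_0>0$ with $\nu(E_j(\gamma_0))\le e^{-\gamma_0T}$ for all large $T$. Such a level exists, because $E_L(\gamma)$ is empty.

Suppose $j\ge1$. By minimality, along a subsequence there are $\gamma_T\to0$ with $\nu(E_{j-1}(\gamma_T))>e^{-\gamma_TT}$. Hence
$$\Gamma=E_{j-1}(\gamma_T)\setminus E_j(\gamma_0)\quad\text{satisfies}\quad\nu(\Gamma)=e^{-o(T)}.$$
For a level-$j$ cell $A$, let $\Gamma_A$ consist of the $y\in\Gamma$ at which at least $T$ children of $A$ have gap at most $\gamma_T$. A parent's gap is at most that of each child, so the pigeonhole principle gives $\Gamma=\bigcup_A\Gamma_A$. Discard the cells with $\Gamma_A$ empty. For every $y\in\mathbb R^n$, let $\mathcal K_A(y)$ consist of the most likely point from each of the $T$ children of $A$ with the smallest gaps.

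If $j=0$, take $\gamma_T=0$ and $\Gamma=\mathbb R^n\setminus E_0(\gamma_0)$. Let $\Gamma_A=\{y\in\Gamma:f_A(y)=f(y)\}$, again discard the cells with $\Gamma_A$ empty, and let $\mathcal K_A(y)$ be the single point of $A\cap\mathcal U$.

In both cases, let $g_A(y)$ be the geometric mean of $\varphi(y-tx_u)$ over $u\in\mathcal K_A(y)$. Then $g_A\le f_A$ everywhere, and $g_A\ge e^{-\gamma_TT}f$ on $\Gamma_A$. The function $\log(g_A/\varphi)$ is a maximum of finitely many affine functions. So, almost everywhere,
$$\nabla\log g_A(y)=-y+\frac t{|\mathcal K_A(y)|}\sum_{u\in\mathcal K_A(y)}x_u. \tag{5}$$

**Localization.** Let $d_A(y)=\operatorname{dist}(y,\Gamma_A)$. Choose a constant $\epsilon>0$ such that moving $y$ by $2\epsilon\sqrt T$ changes every gap by at most $\gamma_0/2$. We claim that, for large $T$ and every $y$,
$$\#\{A:d_A(y)<\epsilon\sqrt T\}\le T^{L}. \tag{6}$$
If this set is nonempty, choose $y_0\in\Gamma$ within $\epsilon\sqrt T$ of $y$. Every cell in the set has gap at most $\gamma_T+\gamma_0/2\le\gamma_0$ at $y_0$. Since $y_0\notin E_j(\gamma_0)$, the claim follows.

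Put $\Xi(\lambda)=\sum_A\int g_Ae^{-\lambda d_A^2}$ and fix $\lambda=R/\epsilon^2$. By (6) and $\int f\ge1$,
$$\Xi(\lambda)\le T^L\!\int\! f+e^{-RT}|\mathcal U|\le(T^L+1)\!\int\! f,\qquad \Xi(2\lambda)\ge e^{-\gamma_TT}\nu(\Gamma)\!\int\! f=e^{-o(T)}\!\int\! f .$$

**The law $Q$.** Give $(A,Y)$ the density $g_Ae^{-2\lambda d_A^2}/\Xi(2\lambda)$, and choose $U$ uniformly from $\mathcal K_A(Y)$. Then $\mathbb E e^{\lambda d_A(Y)^2}=\Xi(\lambda)/\Xi(2\lambda)=e^{o(T)}$. By Jensen's inequality, $\mathbb E\,d_A(Y)^2=o(T)$.

Now (6) gives (E2), and (5) gives (E3) with $|\xi|\le4\lambda d_A(Y)$. Finally, $\mathbb E[\log\varphi(Y-tX)\mid A,Y]=\log g_A(Y)$. Therefore $D(Q\|\mathbb P_t)\le\log(|\mathcal U|/\Xi(2\lambda))$, which gives (E1). ∎

## 4. Imitating a better channel

We use two standard facts, due to Girsanov and Föllmer; see [10, §2].

**(F1)** If $W$ is a Brownian motion and $\delta$ is adapted, the law of $W+\int_0^\cdot\delta$ on $[0,1]$ has relative entropy at most $\frac12\mathbb E\int_0^1|\delta|^2$ with respect to Wiener measure.

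**(F2)** Let $Y$ have density $q$ with $D(q\|\varphi)<\infty$. Let $Y_\tau$ be $\tau Y$ plus an independent Brownian bridge on $[0,1]$. In its own filtration, $dY_\tau=V_\tau d\tau+dW_\tau$, where $W$ is a Brownian motion and
$$\tfrac12\mathbb E\int_0^1|V_\tau|^2d\tau=D(q\|\varphi).$$
The drift $V_\tau$ is the conditional expectation of $(Y-Y_\tau)/(1-\tau)$ given the past. If $q$ has the regularity in (E3), Gaussian integration by parts shows that $V_\tau$ is also the conditional expectation of $Y+\nabla\log q(Y)$.

In Sections 4–6, integrals without limits are over $\tau\in[0,1]$.

**Lemma 5.** Let $t$ be regular and let $Q$ be extremal at level $j$. Along a subsequence the limits
$$I=\lim\tfrac1TI(U;Y\mid A),\qquad D_0=\lim\tfrac1TD(Q_U\|\mathrm{unif}),\qquad D=\lim\tfrac1TD\big(Q_{Y|U}\|N(tX,\mathrm{Id})\mid Q_U\big)$$
exist, and $D_0+D=S(t)$. There is a nonincreasing function $m:[0,1]\to[s,\,t^2P+s]$ with the following properties.

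**(a)** $2I=\int m+s+2D$.

**(b)** Let $\zeta\in C^1[0,1]$ and $\theta=t^2\int\zeta^2>0$. From $(A,Y)$ and independent randomness one can generate $Y'$ with
$$\tfrac2TD\big(Q_{Y'|U}\|N(\theta X,\theta\,\mathrm{Id})\mid Q_U\big)\le2D+s\int(1-\zeta^2)+\int(1-\zeta)^2m+o(1).$$

**(c)** $\frac{t^2}T\,\mathbb E|X-\mathbb E[X\mid A,Y]|^2\to m(1)-s$.

**(d)** If $n=T$, then $m'\le-m^2$ almost everywhere.

*Proof.* By (E1), (E2) and (3), $D(Q\|\mathbb P_t)/T\to S(t)$. The chain rule gives $D_0+D=S(t)$. Let $c$ be a subsequential limit of $\mathbb E\langle X,Y-tX\rangle/T$. By (3) and (4),
$$S(t')\le S(t)-(t'-t)c+\tfrac12(t'-t)^2P\qquad(0\le t'\le1). \tag{7}$$
Since $t$ is regular, $c=-S'(t)=s/t$.

Form the path $Y_\tau$ using a bridge independent of $(U,Y)$. Applying (F2) to $Y-tX$, conditionally on $U$, gives
$$dY_\tau=V_\tau\,d\tau+dW_\tau,\qquad V_\tau=tX+\delta_\tau,\qquad \mathbb E\!\int|\delta_\tau|^2=2TD+o(T).$$
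Because $\mathbb E[Y_\tau\mid U]=\tau\,\mathbb E[Y\mid U]$, we have $\mathbb E\langle X,\delta_\tau\rangle=\mathbb E\langle X,Y-tX\rangle$ for almost every $\tau$.

Let $\mathcal F_\tau=\sigma(A,\,Y_{\tau'}:\tau'\le\tau)$. Let $M_\tau$, $\hat V_\tau$ and $\hat\delta_\tau$ be the conditional expectations of $X$, $V_\tau$ and $\delta_\tau$ given $\mathcal F_\tau$. The innovation
$$B_\tau=Y_\tau-\int_0^\tau\hat V$$
is an $\mathcal F$-Brownian motion. So $\hat V$ is the drift in (F2) for the density $q_A$. By (E3), $\hat\delta_\tau=\mathbb E[\xi\mid\mathcal F_\tau]$, and hence $\mathbb E|\hat\delta_\tau|^2=o(T)$ uniformly in $\tau$.

The functions $\tau\mapsto\mathbb E|X-M_\tau|^2/T$ are bounded and nonincreasing. By Helly's theorem we may assume that they converge pointwise to a function $p$ with values in $[0,P]$. Put $m=t^2p+s$. This gives (c).

Next,
$$\mathbb E\langle X-M_\tau,\delta_\tau-\hat\delta_\tau\rangle=\mathbb E\langle X,\delta_\tau-\hat\delta_\tau\rangle=Tc+o(T).$$
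Therefore, for every bounded deterministic function $g$,
$$\frac1T\,\mathbb E\int\big|tg\,(X-M)+\delta-\hat\delta\big|^2\longrightarrow\int g^2m+s\int(2g-g^2)+2D. \tag{8}$$

For (a), fact (F2) gives $2I(U;Y\mid A)=\mathbb E\int(|V|^2-|\hat V|^2)=\mathbb E\int|V-\hat V|^2$. Apply (8) with $g=1$.

For (b), define
$$Y'=\int t\zeta\,dB+\int t^2\zeta^2M\,d\tau .$$
This is a function of $A$ and the path, and
$$Y'-\theta X=\int t\zeta\,\Big(dW+\big[t(1-\zeta)(X-M)+\delta-\hat\delta\big]d\tau\Big).$$
The integral of $t\zeta$ against a Brownian path has law $N(0,\theta\,\mathrm{Id})$. So (b) follows from (F1) applied conditionally on $U$, data processing, and (8) with $g=1-\zeta$.

For (d), let $\tau<\tau'$. Then
$$\mathbb E\langle M_{\tau'}-M_\tau,B_{\tau'}-B_\tau\rangle=\mathbb E\langle X,B_{\tau'}-B_\tau\rangle=\int_\tau^{\tau'}\mathbb E\langle X,V-\hat V\rangle=\frac Tt\int_\tau^{\tau'}m+o(T).$$
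The two increments have second moments $T(m(\tau)-m(\tau'))/t^2+o(T)$ and $n(\tau'-\tau)$. When $n=T$, Cauchy–Schwarz gives
$$\Big(\int_\tau^{\tau'}m\Big)^2\le(m(\tau)-m(\tau'))(\tau'-\tau).$$
Divide by $(\tau'-\tau)^2$ and let $\tau'\downarrow\tau$. ∎

**The key inequality.** Let $t$ be regular with $s>0$, and take $Q$ from Lemma 4. By (a), $I>0$, so $j\ge1$. Also $I\le r_j$, because a level-$j$ cell contains at most $e^{Tr_j}$ points.

Put $v=t^{-2}$ and choose $\zeta$ with $\int\zeta^2=v$, so that $\theta=1$. Feed $Y'$ to the original estimator. Given $(A,Y,Y',\hat U)$, the point $U$ is still uniform on its $T$ candidates. A $j$-error therefore occurs with probability at least $1-3^k/T$.

Under the true channel, the probability of a $j$-error obeys (2). By data processing, the right side of (b) is at least $2(\alpha r_j+\eta)-o(1)$. Using $r_j\ge I$ and (a), we obtain
$$\boxed{\,2\eta+(v-1+\alpha)s\le2(1-\alpha)D+\int\big[(1-\zeta)^2-\alpha\big]m\,} \tag{9}$$

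## 5. Proof of Theorem 1

Achievability is classical. Orthogonal signals have error exponent $C/2-R$ for $R\le C/4$, and $(\sqrt C-\sqrt R)^2$ for $C/4\le R\le C$ [15, §8.2]. Equating this with $\alpha R$ gives the stated value.

For the converse, put $t_*=1/(1+a)$ if $\alpha\le1$, and $t_*=(2+2\alpha)^{-1/2}$ if $\alpha>1$. It suffices to show that $S=0$ on $[t_*,1]$. Indeed, (7) with $t'=0$ then gives $R\le t^2P/2$ for every $t\in(t_*,1)$.

**Step 1: $S=0$ on $[1/(1+a),1]$, for every $\alpha$.** Suppose not. Since $S$ is Lipschitz and $S(1)=0$, there is a regular $t>1/(1+a)$ with $s(t)>0$ and $S(t)<\eta$. Take $\zeta=1/t$, so that $(1-\zeta)^2\le\alpha$. Then (9) gives $2\eta\le2D\le2S(t)$, a contradiction.

This proves the theorem for $\alpha\le1$.

**Step 2: $\alpha>1$.** Suppose that $s(t)>0$ at a regular $t\in(t_*,1/(1+a))$. Take $Q$ from Lemma 4 and $\zeta=2$, so that $\theta=4t^2<1$. Let $\mathbb P'$ be the law under which $U\sim Q_U$ and $Y'\sim N(\theta X,\theta\,\mathrm{Id})$. Put $\ell_u=|x_u-\mathbb E[X\mid A,Y]|^2$. Lemma 5(a)–(c), together with $m(1)\le\int m$, gives
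$$D(Q_{UY'}\|\mathbb P')\le TI+o(T),\qquad \mathbb E\,\ell_U\le2TI/t^2+o(T). \tag{10}$$

Let $e(u,y')$ be the probability of a $j$-error for $u$ when the estimator is fed $y'+Y''$, where $Y''\sim N((1-\theta)x_u,(1-\theta)\mathrm{Id})$. By (2),
$$\mathbb E_{\mathbb P'}\,e(U,Y')\le e^{-T(\alpha r_j+\eta)}.$$
If $|u-u'|\ge2b^{j-1-L}$, no estimate avoids a $j$-error for both points. Binary hypothesis testing then gives
$$e(u,y')+e(u',y')\ge2\bar\Phi\big(\tfrac12\sqrt{1-\theta}\,|x_u-x_{u'}|\big), \tag{11}$$
where $\bar\Phi$ is the standard normal tail.

Fix $\epsilon>0$. Given $(A,Y,Y')$, call a candidate $u$ *bad* if
$$e(u,Y')<\bar\Phi\Big(\tfrac12\sqrt{(1-\theta)(2\ell_u+3\epsilon T)}\Big).$$
We claim that there are only $O(1)$ bad candidates. Classify the candidates by $\lfloor\ell_u/(\epsilon T)\rfloor$ and by the coordinates modulo 3 of their level-$(j-1)$ cells. Since $\ell_u=O(T)$, there are $O(1)$ classes, and (11) applies to any two candidates in one class.

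Among $N$ points in a ball of squared radius $\ell$, the mean squared distance between distinct points is at most $2N\ell/(N-1)$. So if a class had more than a certain constant number of bad candidates, two of them would satisfy $|x_u-x_{u'}|^2\le2\min(\ell_u,\ell_{u'})+3\epsilon T$. This contradicts (11) and proves the claim.

Thus $U$ is bad with probability $O(1/T)$. Let $Q'$ be the law of $(U,Y')$ conditioned on $U$ not being bad. Then
$$D(Q'\|\mathbb P')\le\frac{D(Q_{UY'}\|\mathbb P')+\log2}{1-O(1/T)}.$$
Use the variational formula for relative entropy, the estimate $-\log\bar\Phi(z)=z^2/2+O(\log(2+z))$ for $z\ge0$, and (10). They give
$$T(\alpha r_j+\eta)\le D(Q'\|\mathbb P')-\mathbb E_{Q'}\log e\le T\Big[I+\frac{1-4t^2}{4}\cdot\frac{2I}{t^2}+\epsilon+o(1)\Big].$$
The terms containing $I$ sum to $I\big(\frac1{2t^2}-1\big)\le\alpha r_j$. For $\epsilon<\eta$ this is a contradiction. Hence $S'=0$ almost everywhere on $(t_*,1)$, and $S$ vanishes there. ∎

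## 6. The converse in Theorem 2

Now $n=T$ and $\alpha\le1$. Parametrize $t\le1/(1+a)$ by $w\ge1$ through
$$v=t^{-2}=(1+aw)(1+a/w).$$
In this section $w$ is a free variable. Put
$$\Lambda=\log\frac{(w+a)^2}v,\qquad H=a\Big(w-\frac1w\Big)-2\log w+(1-\alpha)\Lambda .$$
We have $s=2v\,dS/dv$. By Step 1 above, $S=0$ at $w=1$.

**A differential inequality.** Fix $w>1$. Let
$$z_0=\frac1{w+a},\qquad z_1=\frac w{1+aw},\qquad \kappa=z_1-z_0=\frac{w-1/w}v,\qquad z=z_0+\kappa\tau .$$
Choose $\zeta=1/(1-az)$. Then $\int\zeta^2=[(1-az_0)(1-az_1)]^{-1}=v$, as (9) requires.

The function
$$h(z)=av-\frac\alpha z-\frac a{1-az}$$
is concave and vanishes at $z_0$ and $z_1$, so it is nonnegative between them. Direct calculation gives
$$(1-\zeta)^2-\alpha=-z^2h'(z),\qquad\int_{z_0}^{z_1}h\,dz=H.$$
In particular, $H\ge0$.

Let $\psi(\tau)=z^2h(z)/\kappa$. This is nonnegative and vanishes at $\tau=0$ and $\tau=1$. Since $m$ is nonincreasing, Lemma 5(d) gives $\int\psi'm=-\int\psi\,dm\ge\int\psi m^2$. Hence
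$$\int[(1-\zeta)^2-\alpha]m=\int(2zh-\psi')m\le\int h\Big(2zm-\frac{z^2m^2}\kappa\Big)\le\kappa\int h\,d\tau=H .$$
Insert this in (9) and use $D\le S$. At every regular point with $w>1$,
$$(v-1+\alpha)s\le2(1-\alpha)S+H. \tag{12}$$
The derivation assumed $s>0$, but (12) is trivial when $s=0$.

**Solving it.** Define
$$s_*=\frac{(w+a)^2-P_*}v-1,\qquad 2S_*=2R_*-s_*-\Lambda .$$
Both vanish at $w=1$. Since $(w+a)^2-v=w^2-1+a(w-1/w)$, we have $vs_*=H+(1-\alpha)(2R_*-\Lambda)$. So $(S_*,s_*)$ satisfies (12) with equality.

With primes denoting $d/dw$, (1) gives
$$vs_*'=(w+a)^2\chi-(1+s_*)v',\qquad 2S_*'=-\chi-s_*'+\frac{v'}v,\qquad \big(v+(w+a)^2\big)\chi=2v'.$$
Together these yield $2v\,dS_*/dv=s_*$. Subtracting from (12), we get
$$v(v-1+\alpha)\frac d{dv}(S-S_*)\le(1-\alpha)(S-S_*)$$
almost everywhere. Grönwall's inequality gives $S\le S_*$. Then (12) gives $s\le s_*$ almost everywhere.

**Using the power constraint.** Apply Lemma 5 to $Q^\circ$, at level $L$. Under this law $U$ is a function of $Y$, so $I=R-D_0$. By (d), $m(\tau)\le m(0)/(1+\tau m(0))$, and hence $\int m\le\log(1+P/v+s)$. Now (a) gives
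$$2R\le2S+s+\log\Big(1+\frac Pv+s\Big)\le2R_*(w)+\log\Big(1+\frac{P-P_*(w)}{(w+a)^2}\Big).$$
This holds for almost every $w>1$, and so for all $w>1$ by continuity. Choosing $w$ with $P_*(w)=P$ gives $R\le R_*(w)$. ∎

## 7. Tree codes

Throughout this section $n=T$. Given rates $0=r_0<r_1<\dots<r_L$, a message is a string $(u_L,\dots,u_1)$ whose digit $u_i$ takes $\lfloor e^{n(r_i-r_{i-1})}\rfloor$ values. Messages are the leaves of a tree, with $u_L$ the most significant digit.

**Lemma 6.** Suppose that all codewords have energy at most $nP$. Suppose also that, for all but a fraction $o(1)$ of the messages and for every $j$, the most significant wrongly decoded digit is $j$ with probability at most $e^{-n(\alpha r_j-\epsilon)}$. Then $E_{\rm bl}\ge\alpha r_L-\epsilon$.

*Proof.* Call the exceptional leaves bad, and call a node bad if more than half of its children are bad. The bad fraction at most doubles from one level to the next, so the root is not bad for large $n$. Hence there is a subtree with no bad leaves and with branching numbers $b_i^k$, where $b_i=e^{n(r_i-r_{i-1})/k+o(n)}$ are integers.

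Identify this subtree with nested partitions of $[0,1)^k$ into cubes. Estimate $U$ by a point in the cube of the longest decoded prefix that lies in the subtree. If the most significant wrong digit is $j$, with $j=0$ meaning no error, then $|\hat U-U|^\rho\le e^{-n\alpha(r_L-r_j)+o(n)}$. Sum over $j$. ∎

**The ensemble.** Fix powers $\pi_i>0$ and put $p_j=\sum_{i\le j}\pi_i$. For each node $(u_L,\dots,u_i)$, draw $X_i$ uniformly from the sphere of radius $\sqrt{n\pi_i}$ in the orthogonal complement of its ancestors' vectors. The draws are conditionally independent given the ancestors. A codeword is the sum of the vectors along its path, and has energy $np_L$.

Take a fixed nonzero vector in a space of dimension between $n-L+d$ and $n$, where $1\le d\le L$. Let $F$ be the fraction of its energy orthogonal to a uniformly random $d$-dimensional subspace. Then $F$ has a beta distribution, whose density gives
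$$\Pr(F\le z)\le n^{O(1)}z^{(n-L-2)/2}. \tag{13}$$

### 7.1 Achievability in Theorem 2

Let $P_*(w)=P$ and $aw\le1$, and fix $\bar w\in(1,w)$. Put $r_i=iR_*(\bar w)/L$, and define $w_i$ by $R_*(w_i)=r_i$. Set
$$c_i=(w_i+a)e^{-r_i},\qquad\pi_i=c_i^2\big(e^{2r_i}-e^{2r_{i-1}}\big),\qquad K_j=e^{-r_j}\sum_{i=1}^jc_i\big(e^{2r_i}-e^{2r_{i-1}}\big).$$
By (1), the $c_i$ are nondecreasing and at least $1+a$.

Let $w(r)$ be the inverse function of $R_*$. Differentiation verifies that
$$P_*(w(r))=\int_0^r2(w(r')+a)^2dr',\qquad w(r)-\frac1{w(r)}=\int_0^r2(w(r')+a)e^{r'-r}dr'. \tag{14}$$
Comparing with Riemann sums gives, uniformly in $j$,
$$p_j=P_*(w_j)+O(1/L),\qquad K_j=w_j-1/w_j+O(1/L).$$
In particular, $p_L<P$ for large $L$.

**Decoder.** Decode the digits from the top. At digit $j$, project $Y$ orthogonally to the vectors already decoded. For each continuation $(u_j,\dots,u_{i+1})$ with $0\le i<j$, let $F$ be the fraction of the remaining energy that is orthogonal to the vectors of this continuation. Give the continuation the score
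$$-\tfrac12\log F-(r_j-r_i).$$
Output the first digit of a continuation with the highest score.

**Error exponent.** It suffices to bound the error probability at digit $j$ when the correct higher digits are supplied. Let $\mu$ be the positive part of the best score along the true path. Given $Y$ and the true path, each continuation with a wrong first digit spans a uniformly random subspace. By (13) and a union bound, the conditional error probability is at most $n^{O(1)}e^{-(n-L-2)\mu}$.

Let $\sqrt n\,y_i$ be the coordinate of $Y$ along the true $X_i$, and let $ny_0^2$ be the energy of $Y$ orthogonal to the whole true path. These variables are independent, with $y_i\sim N(\sqrt{\pi_i},1/n)$ and $ny_0^2$ chi-squared with $n-L$ degrees of freedom. The large deviation rate function of $(y_0^2,y_1,\dots,y_j)$ is
$$J=\tfrac12\Big[y_0^2-1-\log y_0^2+\sum_{i=1}^j(y_i-\sqrt{\pi_i})^2\Big].$$
By Varadhan's lemma, the error exponent is at least $\inf(J+\mu)$. We show that
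$$J+\mu\ge\alpha r_j-O(1/L). \tag{15}$$

Put
$$G=\sum_{i=0}^jy_i^2,\qquad F_i=\frac1G\sum_{l=0}^iy_l^2,\qquad F_i^*=e^{-2(r_j-r_i)}.$$
The definition of $\mu$ gives $F_i\ge e^{-2\mu}F_i^*\ge(1-2\mu)F_i^*$.

Let $\omega>0$ solve $\omega-1/\omega=K_j$, so that $\omega=w_j+O(1/L)$. Set $\beta_0=e^{2r_j}$, and $\beta_i=\omega e^{r_j}c_i$ for $1\le i\le j$. For large $L$ we have $\beta_0\le\beta_1\le\dots\le\beta_j$, because $e^{r_j}\le w_j\le\omega(1+a)$. Moreover,
$$\sum_{i=1}^j\frac{\pi_i}{\beta_i}=1-\frac1{\omega^2},\qquad\sum_{i=1}^j\beta_i(F_i^*-F_{i-1}^*)=\omega^2-1 .$$

Use the three elementary inequalities
$$2y_i\sqrt{\pi_i}\le\frac{G\pi_i}{\beta_i}+\beta_i(F_i-F_{i-1}),\qquad\frac G{\omega^2}-\log G\ge1-2\log\omega,$$
$$-\log F_0\ge2r_j-\beta_0(F_0-F_0^*).$$
After summation by parts they give
$$2J\ge\big[p_j-\omega^2+1-2\log\omega+2r_j\big]+\sum_{i=0}^{j-1}(\beta_{i+1}-\beta_i)(F_i-F_i^*).$$
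By the definition of $P_*$, the bracket equals $2\alpha r_j+O(1/L)$. The last sum is at least
$$-2\mu\sum_{i=0}^{j-1}(\beta_{i+1}-\beta_i)F_i^*=-2\mu(\beta_j-\omega^2)=-2\mu\big(aw_j+O(1/L)\big).$$
Since $a\bar w<1$, this is at least $-2\mu$ for large $L$. This proves (15).

By Markov's inequality, some code in the ensemble satisfies Lemma 6 with $\epsilon=O(1/L)$. Letting $L\to\infty$ and then $\bar w\uparrow w$ gives $E_{\rm bl}\ge\alpha R_*(w)$.

### 7.2 Strict suboptimality of separation

For rates below capacity, Shannon's sphere-packing bound [14] can be written as
$$E_{\rm ch}(R)\le E_{\rm sp}(R)=R+\tfrac12\min_{\omega>0}\Big[\omega^2-2\omega\sqrt{P(1-e^{-2R})}+P-1-2\log\omega\Big]. \tag{16}$$
Take $R=R_*(w)$ and $P=P_*(w)$. Applying Cauchy–Schwarz to (14) gives
$$w-1/w<\sqrt{P(1-e^{-2R})}.$$
The inequality is strict because, by (1), $(w(r)+a)e^{-r}$ is not constant.

Choosing $\omega=w$ in (16) now gives $E_{\rm sp}(R)<\alpha R$. Since $E_{\rm sp}$ is continuous and nonincreasing, $E_{\rm sep}<\alpha R_*(w)$. This completes the proof of Theorem 2. ∎

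### 7.3 Proof of Theorem 3

Ordinary data processing and the Shannon lower bound on the rate-distortion function give $E_{\rm bl}\le\frac\alpha2\log(1+P)$.

For the lower bound, put $d_j=2\sqrt{4\alpha j+2}$ and $\epsilon_j=d_j2^{1-j}/\sigma$. Choose $\sigma=\sigma(\alpha)$ so large that $\sum_{j\ge1}\epsilon_j\le1/4$. Use the ensemble with
$$p_j=\sigma^24^j,\qquad r_j-r_{j-1}=\log2-\epsilon_j\qquad(1\le j\le L).$$

Fix a message. Suppose that a codeword whose most significant differing digit is $j$ lies within $d_j\sqrt n$ of its codeword. Then the competing vector $X_j'$ lies within $\sigma2^{j-1}(1+\epsilon_j)\sqrt n$ of $\sum_{i\le j}X_i$, a vector of norm $\sigma2^j\sqrt n$. By (13) and a union bound over the digit $u_j'$, this has probability at most
$$n^{O(1)}\big(e^{-\epsilon_j}(1+\epsilon_j)\big)^n\to0.$$
So in some code, all but a fraction $o(1)$ of the messages have no such neighbor for any $j$.

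For these messages, nearest-neighbor decoding makes its most significant error at digit $j$ only if $|Z|^2\ge(4\alpha j+2)n$. Since $\mathbb Ee^{|Z|^2/4}=2^{n/2}$, this has probability at most $e^{-n\alpha j}\le e^{-n\alpha r_j}$. Lemma 6 gives $E_{\rm bl}\ge\alpha(L\log2-1/4)$ whenever $P\ge\sigma^24^L$. This proves the first assertion.

Finally, take $\omega^2=P/(1-e^{-2R})$ in (16). This gives $E_{\rm sp}(R)\le P/(2(e^{2R}-1))$. Hence $\alpha R\le E_{\rm ch}(R)$ forces $R\le\frac12(\log P-\log\log P)+O(1)$, which proves the second assertion. ∎

## 8. Other formulations

The converses assume only average energy and average risk. The constructions satisfy the energy constraint and the risk bound for every parameter value. The theorems therefore also hold for peak energy and for worst-case risk.

They also hold for a standard Gaussian source in $\mathbb R^k$. For achievability, rescale the cube to $[-T,T]^k$; the complement contributes superexponentially little. For the converse, the set selected at the start of Section 2 has Lebesgue measure at least $T^{-O(1)}$ in some unit cube, and that is all the argument uses.

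## References

1. N. Merhav, Data processing theorems and the second law of thermodynamics, *IEEE Trans. Inf. Theory* 57 (2011).
2. J. Ziv and M. Zakai, On functionals satisfying a data-processing theorem, *IEEE Trans. Inf. Theory* 19 (1973).
3. M. Zakai and J. Ziv, A generalization of the rate-distortion theory and applications, in *Information Theory: New Trends and Open Problems*, Springer, 1975.
4. D. L. Cohn, *Minimum mean square error without coding*, Ph.D. thesis, MIT, 1970.
5. M. V. Burnashev, A new lower bound for the α-mean error of parameter transmission over the white Gaussian channel, *IEEE Trans. Inf. Theory* 30 (1984).
6. M. V. Burnashev, On minimum attainable mean-square error in transmission of a parameter over a channel with white Gaussian noise, *Probl. Inf. Transm.* 21 (1985), 247–257.
7. N. Merhav, Exponential error bounds on parameter modulation–estimation for discrete memoryless channels, arXiv:1212.4649.
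8. N. Weinberger and N. Merhav, Lower bounds on parameter modulation–estimation under bandwidth constraints, arXiv:1606.06576.
9. H. W. Chung, B. M. Sadler, L. Zheng and A. O. Hero, Unequal error protection querying policies for the noisy 20 questions problem, arXiv:1606.09233.
10. J. Lehec, Representation formula for the entropy and functional inequalities, arXiv:1006.3028.
11. W.-K. Chen, A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses, arXiv:2311.08351.
12. D. Guo, Y. Wu, S. Shamai and S. Verdú, Estimation in Gaussian noise: properties of the minimum mean-square error, *IEEE Trans. Inf. Theory* 57 (2011).
13. C. E. Shannon, R. G. Gallager and E. R. Berlekamp, Lower bounds to error probability for coding on discrete memoryless channels, *Information and Control* 10 (1967).
14. C. E. Shannon, Probability of error for optimal codes in a Gaussian channel, *Bell Syst. Tech. J.* 38 (1959).
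15. R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.
16. I. Csiszár, Joint source-channel error exponent, *Probl. Control Inf. Theory* 9 (1980).
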